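\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bH}{\mathbb H}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{The K\"unneth formula fails for reduced $L^p$ cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the K\"unneth formula for the reduced $L^p$ cohomology of complete manifolds is false for every $p\in(1,\infty)$ other than $2$. We construct a metric of bounded geometry on $\R^3$ whose reduced $L^p$ cohomology is zero for all $p$, while that of its square is infinite dimensional for all $p\ne2$.
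\end{abstract}
\maketitle

\section{Introduction}

The de Rham cohomology of a product of closed manifolds is the tensor product of the cohomologies of the factors. For a complete Riemannian manifold $M$ and $1<p<\infty$, a natural substitute for de Rham cohomology is the reduced $L^p$ cohomology
$$\bH^k_p(M)=\{\alpha\in L^p(\Lambda^kT^*M),\ d\alpha=0\}\big/\,\overline{dC_0^\infty(\Lambda^{k-1}T^*M)},$$
the closure being taken in $L^p$. If $\alpha$ and $\beta$ are forms on $X$ and $Y$, let $\alpha\boxtimes\beta$ be the wedge product of their pull-backs to $X\times Y$. This defines the K\"unneth map
\begin{equation}\label{K}
\bigoplus_{i+j=k}\bH^i_p(X)\otimes\bH^j_p(Y)\longrightarrow \bH^k_p(X\times Y).
\end{equation}
These spaces are often infinite dimensional, so the K\"unneth problem asks whether \eqref{K} has dense image.

For $p=2$ the answer is yes, with no assumption on the factors; see V.~Kuz'minov and I.~Shvedov \cite{KS} and, for Hilbert complexes, Ya.~Kopylov \cite{Ko}. For other exponents there are K\"unneth formulas due to V.~Gol'dshtein, V.~Kuz'minov and I.~Shvedov \cite{GKS}, K.~Storozhuk and I.~Shvedov \cite{SS}, and S.~Zucker \cite{Z2}. Like Zucker's earlier $L^2$ formula \cite{Z1}, they rest on $d$ having closed range on one factor. That condition already fails on the real line. Without it the \emph{unreduced} formula is false, as P.~Pansu points out in \cite{P}, but this says nothing about \eqref{K}. To our knowledge, it has remained undecided whether the reduced formula holds for $p\neq2$ as it does for $p=2$.

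We show that it does not. Bounded geometry means here bounded sectional curvature and positive injectivity radius.

\begin{theo}\label{main}
There is a complete Riemannian manifold $X$ of bounded geometry, diffeomorphic to $\R^3$, such that:
\begin{enumerate}
\item $\bH^k_p(X)=\{0\}$ for every $k$ and every $p\in(1,\infty)$;
\item $\dim\bH^3_p(X\times X)=\infty$ for every $p\in(1,\infty)$ with $p\ne2$.
\end{enumerate}
\end{theo}

The left side of \eqref{K} is zero in this example, so no completion of the tensor product can restore the formula. The failure also occurs in all higher degrees.

\begin{coro}\label{cor}
For every $k\ge3$ there are complete manifolds $X,Y$ of bounded geometry, with zero reduced $L^p$ cohomology for all $p\in(1,\infty)$, such that $\dim\bH^k_p(X\times Y)=\infty$ for all $p\ne2$.
\end{coro}

The obstruction is a trace. We write down an operator $W$ that is block diagonal in two bases of the same vector space, and whose block traces add up to $1$ in the first basis and to $0$ in the second. The change of basis becomes the linking matrix of an infinite link in $\R^3$. For a suitable metric, the identity operator then defines a closed $L^p$ form on $X\times X$, and $W$ defines a closed form with the conjugate integrability. Up to sign, the integral of their product is the difference between the two traces.

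The use of a telescoping series of normalized traces comes from the counterexamples of P.~Enflo \cite{E} and A.~M.~Davie \cite{D} to the approximation problem for Banach spaces. We need none of their results, and our matrices are explicit.

The paper is organized as follows. Section~2 gives a vanishing criterion for metrics on $\R^3$, and Section~3 constructs $W$. In Section~4 we associate metrics to a link, and in Section~5 we prove the two statements above.

\section{Reduced $L^p$ cohomology}

Manifolds are oriented and forms are real. Throughout, $q=p/(p-1)$. We write $Z^k_p(M)$ for the space of $L^p$ forms of degree $k$ that are closed as distributions, and $B^k_p(M)$ for the closure of $dC_0^\infty$ in it. On a complete manifold, $C_0^\infty$ is dense in $\{\beta\in L^p,\ d\beta\in L^p\}$ for the graph norm. Thus $B^k_p(M)$ is also the closure of the image of $d$ on this maximal domain.

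\subsection{Pairing}
Let $n=\dim M$. A closed $L^q$ form annihilates $dC_0^\infty$, hence also its closure in $L^p$. Therefore $(\alpha,\beta)\mapsto\int_M\alpha\wedge\beta$ induces a bilinear pairing
\begin{equation}\label{pair}
\bH^k_p(M)\times\bH^{n-k}_q(M)\longrightarrow\R.
\end{equation}
This is how we shall detect nonzero classes.

\subsection{A vanishing criterion}
Let $(\Sigma,h)$ be a closed Riemannian surface, possibly disconnected. Put $G=d^*\Delta^{-1}$, where $\Delta^{-1}$ is the Green operator on forms. Then $dG\beta=\beta$ for every exact form $\beta$. The kernel of $G$ is $O(1/\mathrm{dist})$ near the diagonal. By Schur's test, there is a constant $c(\Sigma,h)\ge1$ that bounds the norm of $G$ on $L^p$ for all $p$ at once.

\begin{prop}\label{neck}
Let $X$ be $\R^3$ with a metric of infinite volume, exhausted by compact smooth domains $D_1\subset D_2\subset\cdots$. Suppose that each $\partial D_k$ has an outer collar $N_k\subset D_{k+1}$ isometric to $[0,L_k]\times(\Sigma_k,h_k)$, with $L_k\ge c(\Sigma_k,h_k)^k$. Then $X$ is complete and $\bH^l_p(X)=\{0\}$ for all $l$ and all $p\in(1,\infty)$.
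\end{prop}

The proof cuts off a primitive of controlled growth, a device used for weighted $L^2$ cohomology in \cite[\S3]{C}.

\begin{proof}
A divergent curve crosses infinitely many collars, each of length at least $1$, so $X$ is complete. Since the volume is infinite, $Z^0_p=Z^0_q=\{0\}$. This settles degree $0$, and also degree $3$ by the Hahn--Banach theorem.

Let $l\in\{1,2\}$ and $\alpha\in Z^l_p(X)$. We may assume that $\alpha$ is smooth. Indeed, $\alpha$ has a primitive in $L^p_{\rm loc}$, and mollifying the pieces of this primitive given by a partition of unity approximates $\alpha$ in $L^p$ by smooth exact forms.

On $N_k$ write $\alpha=\alpha_0(t)+dt\wedge\alpha_1(t)$, and put $\delta_k=\|\alpha\|_{L^p(N_k)}$. Then $\delta_k\to0$. Choose $t_0\in[0,1]$ with $\|\alpha_0(t_0)\|_{L^p(\Sigma_k)}\le\delta_k$. The form $\alpha_0(t_0)$ is exact, because $\alpha$ is exact on $\R^3$. Hence
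$$\gamma=G\alpha_0(t_0)+\int_{t_0}^t\alpha_1(u)\,du$$
satisfies $d\gamma=\alpha$ on $N_k$. H\"older's inequality gives
$$\|\gamma\|_{L^p(N_k)}\le\big(c(\Sigma_k,h_k)L_k^{1/p}+L_k\big)\delta_k .$$

Take a smooth function $\chi:[0,L_k]\to[0,1]$ equal to $1$ near $0$ and to $0$ near $L_k$, with $|\chi'|\le2/L_k$. Define $\alpha^{(k)}$ to be $\alpha$ on $D_k$, $d(\chi\gamma)$ on $N_k$, and $0$ elsewhere. This form is smooth, closed and compactly supported. It belongs to $dC_0^\infty$ because $H^l_c(\R^3)=\{0\}$. For $k\ge q$ we have $c(\Sigma_k,h_k)\le L_k^{1/q}$, and so
$$\|\alpha-\alpha^{(k)}\|_p\le\|\alpha\|_{L^p(X\setminus D_k)}+4\delta_k\longrightarrow0.$$
Thus $\alpha\in B^l_p(X)$.
\end{proof}

\section{An operator with two traces}

Put $F_n=\R^{2^n}$ for $n\ge0$ and $F_{-1}=\{0\}$. Consider the algebraic direct sums $F=\bigoplus_nF_n$ and $F^*=\bigoplus_nF_n^*$. With $E_n=F_{n-1}\oplus F_n$, there are two decompositions
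$$F=\bigoplus_{n\text{ even}}E_n=\bigoplus_{n\text{ odd}}E_n .$$
Let $W$ act on $F_n$ as multiplication by $(-1/2)^n$. Its trace on $F_n$ is $(-1)^n$, so
\begin{equation}\label{trace}
\tr W|_{E_0}=1,\qquad \tr W|_{E_n}=0\quad(n\ge1).
\end{equation}

We shall choose a basis $(e_i)_{i\in I_n}$ of each $E_n$. The dual basis $(e_i^*)_{i\in I_n}$ lies in $F_{n-1}^*\oplus F_n^*\subset F^*$. Put $I=\bigsqcup_nI_n$, and call $i\in I_n$ even or odd according to the parity of $n$. The even $e_i$ form a basis of $F$, and so do the odd ones. The same holds for the $e_i^*$ in $F^*$.

For $T=\Id$ or $T=W$, let $T_n=(T_{kl})_{k,l\in I_n}$ be the matrix of $T|_{E_n}$. As elements of $F\otimes F^*$,
\begin{equation}\label{tensor}
\sum_{k,l\in I_n}T_{kl}\,e_k\otimes e_l^*=T|_{F_{n-1}}+T|_{F_n}.
\end{equation}
We measure matrices entrywise: $\|T_n\|_r=(\sum_{k,l}|T_{kl}|^r)^{1/r}$.

\begin{lem}\label{bases}
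The bases can be chosen so that:
\begin{enumerate}
\item $e_j^*(e_i)\in\Z$ whenever $i$ is even and $j$ is odd;
\item for all $p\in(1,2)$ and $n\ge0$,
$$\|\Id_n\|_p\le2\cdot2^{n/p},\qquad\|W_n\|_q\le2\cdot2^{-n(1/p+\varepsilon_p)},$$
where $\varepsilon_p=(1-2/q)\log_2(25/24)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the standard basis of $E_0$, for which (2) is clear. Now let $n\ge1$ and put
$$\rho=\frac15\begin{pmatrix}3&-4\\4&3\end{pmatrix},\qquad O=\rho^{\otimes(n-1)},\qquad
A=\begin{pmatrix}0&O&O^2\\O^{-1}&0&O\\O^{-2}&O^{-1}&0\end{pmatrix}.$$
Conjugation by $\mathrm{diag}(1,O,O^2)$ turns the six nonzero blocks of $A$ into identity matrices. So $A$ is diagonalizable over $\Q$, with eigenvalue $2$ of multiplicity $2^{n-1}$ and eigenvalue $-1$ of multiplicity $2^n$. It follows that $E_n$ has a basis with rational coordinates in which $W_n=-(-1/2)^nA$.

The entries of $\rho^{\pm1}$ and $\rho^{\pm2}$ have absolute value at most $\kappa=24/25$. Each nonzero block of $A$ is therefore an orthogonal matrix of size $2^{n-1}$ with entries bounded by $\kappa^{n-1}$. Since $q>2$,
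$$\|W_n\|_q^q\le 2^{-nq}\cdot6\cdot2^{n-1}\kappa^{(n-1)(q-2)}.$$
This gives the bound on $W_n$, because $\sqrt3/\kappa<2$. The bound on $\Id_n$ follows from $\dim E_n=3\cdot2^{n-1}$.

Finally, let $n$ be even. The numbers $e_j^*(e_i)$ with $i\in I_n$ and $j$ odd are rational, and they vanish unless $j\in I_{n\pm1}$. Multiplying the basis of $E_n$ by a common denominator gives (1) and leaves $W_n$ unchanged.
\end{proof}

\section{Metrics on $\R^3$ associated with a link}

The aim of this section is the following statement. The order of the quantifiers matters: the constants $K_j$ are fixed before the integers $m_i$.

\begin{prop}\label{geo}
Let $\Lambda$ be a countably infinite set. Let $(\ell_{ij})_{i,j\in\Lambda}$ be a symmetric integer matrix with zero diagonal and finitely many nonzero entries in each row. There are constants $C_0$ and $(K_j)_{j\in\Lambda}$ with the following property.

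For every family $(m_i)_{i\in\Lambda}$ of nonnegative integers, there is a complete manifold $X\cong\R^3$ of bounded geometry, with $\bH^k_p(X)=\{0\}$ for all $k$ and all $p\in(1,\infty)$. It carries a locally finite family of disjoint compact sets $V_i$, smooth compactly supported $1$-forms $\eta_i$, and bounded measurable $1$-forms $\theta_i$, such that for all $r\in[1,\infty)$:
\begin{enumerate}
\item $\theta_i$ and $\tau_i:=d\eta_i$ vanish outside $V_i$, and
$$\|\theta_i\|_r\le C_02^{m_i},\qquad\|\tau_i\|_r\le C_02^{-m_i};$$
\item $\int_X\eta_j\wedge\tau_i=\ell_{ij}$;
\item $\big\|\eta_j-\sum_i\ell_{ij}\theta_i\big\|_r\le K_j$.
\end{enumerate}
\end{prop}

\subsection{Solid tori}\label{tori}
Let $V=(\R/\Z)\times D^2$. On $\partial V$ we use coordinates $(x,y)\in(\R/\Z)^2$, with $x$ along the longitude $\lambda$ and $y$ along the meridian $\mu$. Put $\theta_V=dx$. Let $\varphi_V$ be the pull-back to $V$ of a smooth $1$-form on $D^2$ that equals $dy$ near the boundary. Then
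$$\int_V\theta_V\wedge d\varphi_V=1,\qquad\varphi_V\wedge d\varphi_V=0 .$$

Let $V'\subset\inte V$ be a closed tubular neighbourhood of an embedded curve that winds twice around $V$, and put $C=V\setminus\inte V'$. If $V$ is placed in $S^3$ in the standard way, $C$ is the exterior of a two-component link with linking number $2$. Let $\mu'$ be the meridian of $V'$, and $\lambda'$ its longitude that does not link the core. Then $H_1(C;\Z)$ is freely generated by $\lambda$ and $\mu'$, and
$$\mu=2\mu',\qquad\lambda'=2\lambda .$$

Identify $V'$ with $V$ by sending $(\lambda',\mu')$ to $(\lambda,\mu)$. This gives coordinates $(x,y)$ on $\partial V'$. By the relations above, $C$ carries closed $1$-forms $\theta_C$, $\varphi_C$ with
$$(\theta_C,\varphi_C)=(dx,dy)\ \text{ near }\partial V,\qquad
(\theta_C,\varphi_C)=(2\,dx,\tfrac12dy)\ \text{ near }\partial V'.$$
Fix metrics on $C$ and $V$ that equal $dt^2+dx^2+dy^2$ near every boundary torus.

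For $m\ge0$, glue copies $C^{(0)},\dots,C^{(m-1)}$ of $C$, each one inside the previous one, and fill the last hole with a copy of $V$. The result $V(m)$ is diffeomorphic to $V$ relative to its boundary. Define smooth $1$-forms on $V(m)$ by
$$(\theta,\varphi)=(2^k\theta_C,2^{-k}\varphi_C)\ \text{ on }C^{(k)},\qquad
(\theta,\varphi)=(2^m\theta_V,2^{-m}\varphi_V)\ \text{ on the last piece}.$$
The form $\theta$ is closed, and $d\varphi$ is supported in the last piece. Summing geometric series, we find a constant $C_0$, independent of $m$ and $r$, such that
\begin{equation}\label{amp}
\begin{gathered}
\|\theta\|_r\le C_02^m,\qquad\|\varphi\|_r\le C_0,\qquad\|d\varphi\|_r\le C_02^{-m},\\
\int_{V(m)}\theta\wedge d\varphi=1,\qquad\int_{V(m)}\varphi\wedge d\varphi=0.
\end{gathered}
\end{equation}

\subsection{The link}
Identify $\Lambda$ with $\{1,2,\dots\}$ and put
$$R_j=\min\big(\{j\}\cup\{i,\ \ell_{ij}\ne0\}\big).$$
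Each row of $(\ell_{ij})$ has finite support, so $R_j\to\infty$. We construct by induction disjoint oriented knots $\gamma_j\subset\R^3$ such that:
\begin{itemize}
\item $\lk(\gamma_i,\gamma_j)=\ell_{ij}$ for $i<j$;
\item $\gamma_j$ lies in $\{|z|>R_j\}$ and contains a point with $|z|>j$.
\end{itemize}

Suppose that $\gamma_1,\dots,\gamma_{j-1}$ are given. Their complement $U$ in $\{|z|>R_j\}$ is open and connected. If $i<j$ and $\ell_{ij}\neq0$, then $\gamma_i$ contains a point with $|z|>i\ge R_j$, so $U$ contains a small meridian of $\gamma_i$. Start at a distant point of $U$, visit each of these meridians, run around it $\ell_{ij}$ times, and return each time along the same path. A small perturbation of this loop is the required knot $\gamma_j$.

The family $(\gamma_j)$ is locally finite. Choose disjoint closed tubular neighbourhoods $V_j$ that still form a locally finite family. Identify each with $V$, preserving the orientations of the solid torus and of its core, so that $\lambda$ does not link $\gamma_j$. Put $\Omega=\R^3\setminus\bigcup_j\inte V_j$.

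\subsection{The metric on the exterior}
The union of a closed ball and the finitely many $V_j$ that meet it is compact and disjoint from the other $V_j$. Taking small smooth neighbourhoods of such sets, we obtain an exhaustion of $\R^3$ by compact domains $D_k\subset\inte D_{k+1}$ whose boundaries $\Sigma_k$ lie in $\inte\Omega$. Give $\Sigma_k$ a metric $h_k$ with curvature in $[-1,1]$ and injectivity radius at least $1$. Give each $\partial V_j$ the metric $dx^2+dy^2$.

Cut $\Omega$ along the $\Sigma_k$. Each of the resulting compact pieces has a prescribed metric $h$ on its boundary. Choose on the piece any metric equal to $dt^2+h$ near the boundary. Multiply it by a constant $R^2$, so large that the piece is almost Euclidean at unit scale. Then attach to each boundary component a cylinder with metric $dt^2+f(t)^2h$. Here $f$ decreases from $R$ to $1$, is constant on a unit interval at each end, and satisfies $|f'|,|f''|\le1$.

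Reassemble the pieces, inserting at each cut a product $[0,L_k]\times(\Sigma_k,h_k)$ with $L_k=c(\Sigma_k,h_k)^k$. Only collars have been added, so we have defined a metric on $\Omega$. Its curvature is uniformly bounded, and its unit balls have volume uniformly bounded below. It does not depend on the $m_i$.

\subsection{Proof of Proposition \ref{geo}}
The class $\lk(\,\cdot\,,\gamma_j)$ is represented by a smooth closed $1$-form on $\R^3\setminus\gamma_j$. This form can be taken to vanish outside a large ball, since the complement of a ball is simply connected. On a collar of $\partial V_i$ it has the same periods as $\ell_{ij}\,dx+\delta_{ij}\,dy$. We correct it by exact forms on the finitely many collars that meet its support. This gives a closed, compactly supported form $\eta_j$ on $\Omega$ with
$$\eta_j=\ell_{ij}\,dx+\delta_{ij}\,dy\quad\text{near }\partial V_i,\ \text{ for every }i.$$
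Put
$$K_j=\|\eta_j\|_{L^1(\Omega)}+\|\eta_j\|_{L^\infty(\Omega)}+C_0 .$$

Now let the $m_i$ be given. Define $X$ by gluing $V_i=V(m_i)$ to the $i$-th boundary torus of $\Omega$. Then $X$ is diffeomorphic to $\R^3$. It has infinite volume, because the areas of the $\Sigma_k$ are bounded below. By Proposition~\ref{neck}, it is complete and its reduced $L^p$ cohomology vanishes.

All the solid tori are built from the same two compact pieces. So $X$ has bounded curvature, and its unit balls have volume bounded below. By \cite{CGT}, these two bounds imply that the injectivity radius is positive.

Let $\theta_i,\varphi_i$ be the forms of \S\ref{tori} on $V_i$, extended by zero. Extend $\eta_j$ smoothly to $X$ by setting $\eta_j=\ell_{ij}\theta_i+\delta_{ij}\varphi_i$ on $V_i$. Then $\tau_j$ equals $d\varphi_j$ on $V_j$ and is zero elsewhere. Assertions (1) and (2) follow from \eqref{amp}. Finally, $\eta_j-\sum_i\ell_{ij}\theta_i$ equals $\eta_j$ on $\Omega$, equals $\varphi_j$ on $V_j$, and vanishes on the other solid tori. This proves (3). \qed

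\section{The $L^p$ cohomology of $X\times X$}

\subsection{Choice of the link}
Let $\Lambda=\Q_{>0}\times\{+,-\}\times I$, that is, one copy of $I$ for each pair $(s,\pm)$. Within one copy, put
$$\ell_{ij}=\ell_{ji}=e_j^*(e_i)\qquad(i\text{ even},\ j\text{ odd}).$$
All other entries are zero. By Lemma~\ref{bases}, this matrix satisfies the hypotheses of Proposition~\ref{geo}. We leave the $m_i$ unspecified for the moment.

Fix $s$, and write $\eta_i^\pm,\theta_i^\pm,\tau_i^\pm$ for the forms attached to the copy $(s,\pm)$. Define linear maps from $F$ and $F^*$ to smooth compactly supported $1$-forms by
$$a^\pm(u)=\sum_{i\text{ even}}e_i^*(u)\,\eta_i^\pm,\qquad
b^\pm(v)=\sum_{j\text{ odd}}v(e_j)\,\eta_j^\pm .$$
Both sums are finite. Stokes' theorem and Proposition~\ref{geo}(2) give
\begin{equation}\label{link}
\int_Xda^\pm(u)\wedge b^\pm(v)=\int_Xa^\pm(u)\wedge db^\pm(v)=v(u).
\end{equation}
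The same integrals vanish when $a$ and $b$ come from different copies of $I$.

If we replace each $\eta_k$ by $\sum_i\ell_{ik}\theta_i$, then $a^\pm(u)$ becomes $\sum_{j\text{ odd}}e_j^*(u)\theta_j^\pm$ and $b^\pm(v)$ becomes $\sum_{i\text{ even}}v(e_i)\theta_i^\pm$. By Proposition~\ref{geo}(3), there are therefore constants $K_{s,n}$, independent of $r$ and of all the $m_i$, such that for $k\in I_n$,
\begin{equation}\label{diag}
\begin{aligned}
da^\pm(e_k)&=\tau_k^\pm,&\quad\|b^\pm(e_k^*)-\theta_k^\pm\|_r&\le K_{s,n}&\quad&(n\text{ even}),\\
db^\pm(e_k^*)&=\tau_k^\pm,&\quad\|a^\pm(e_k)-\theta_k^\pm\|_r&\le K_{s,n}&\quad&(n\text{ odd}).
\end{aligned}
\end{equation}

\subsection{Choice of the metric}
We give all indices $(s,\pm,k)$ with $k\in I_n$ the same integer $m^\pm_{s,n}\geq0$. We choose these integers so that
\begin{equation}\label{m}
m^+_{s,n}-m^-_{s,n}=(-1)^n\lfloor sn\rfloor,\qquad
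2^{m^\pm_{s,n}}\ge2^nK_{s,n}\big(\|\Id_n\|_1+\|W_n\|_1\big).
\end{equation}
This is possible because $K_{s,n}$ does not depend on them. Let $X$ be the manifold given by Proposition~\ref{geo}. It does not depend on $p$, and it satisfies the first assertion of Theorem~\ref{main}.

\subsection{Closed forms on the product}
For $T\in\{\Id,W\}$, define smooth compactly supported $3$-forms on $X\times X$ by
$$\omega^\pm_{s,n}(T)=\begin{cases}
\displaystyle\phantom{-}\sum_{k,l\in I_n}T_{kl}\;da^\pm(e_k)\boxtimes b^\mp(e_l^*)&(n\text{ even}),\\[3ex]
\displaystyle-\sum_{k,l\in I_n}T_{kl}\;a^\pm(e_k)\boxtimes db^\mp(e_l^*)&(n\text{ odd}).
\end{cases}$$

\begin{lem}\label{est}
For all $r\in[1,\infty)$,
$$\|\omega^\pm_{s,n}(T)\|_r\le C_0^2\,2^{\mp\lfloor sn\rfloor}\|T_n\|_r+C_02^{-n}.$$
\end{lem}

\begin{proof}
We use the identity $\|\alpha\boxtimes\beta\|_r=\|\alpha\|_r\|\beta\|_r$. Let $n$ be even. By \eqref{diag}, the form $\omega^\pm_{s,n}(T)$ is the sum of
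$$\sum_{k,l\in I_n}T_{kl}\,\tau_k^\pm\boxtimes\theta_l^\mp$$
and a remainder of norm at most $C_02^{-m^\pm_{s,n}}K_{s,n}\|T_n\|_1\le C_02^{-n}$. The terms of the displayed sum have pairwise disjoint supports. Its norm is therefore at most $C_0^2\,2^{m^\mp_{s,n}-m^\pm_{s,n}}\|T_n\|_r$.

For odd $n$ the remainder satisfies the same bound. The main term is $-\sum T_{kl}\,\theta_k^\pm\boxtimes\tau_l^\mp$, whose norm is at most $C_0^2\,2^{m^\pm_{s,n}-m^\mp_{s,n}}\|T_n\|_r$. By \eqref{m}, the exponent is $\mp\lfloor sn\rfloor$ in both cases.
\end{proof}

\begin{lem}\label{closed}
If $\sum_n\omega^\pm_{s,n}(T)$ converges in $L^r$, then its sum is closed.
\end{lem}

\begin{proof}
Define a linear map $\Phi$ on $F\otimes F^*$ by $\Phi(u\otimes v)=da^\pm(u)\boxtimes db^\mp(v)$. By \eqref{tensor},
$$d\omega^\pm_{s,n}(T)=(-1)^n\,\Phi\big(T|_{F_{n-1}}+T|_{F_n}\big).$$
The series of differentials telescopes:
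$$d\sum_{n\le N}\omega^\pm_{s,n}(T)=(-1)^N\Phi(T|_{F_N}).$$
Now $F_N\subset E_N\cap E_{N+1}$, and one of $N$, $N+1$ is even. So for $u\in F_N$, the form $da^\pm(u)$ is supported in the solid tori of the copy $(s,\pm)$ indexed by $I_N\cup I_{N+1}$. The family of solid tori is locally finite. Hence $\Phi(T|_{F_N})$ vanishes on any given compact set once $N$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $p\in(1,2)$, and let $S_p$ be the infinite set of rational numbers $s$ with
\begin{equation}\label{window}
\frac1p<s<\frac1p+\varepsilon_p .
\end{equation}
Let $\sigma$ be the isometry of $X\times X$ that exchanges the factors. For $s\in S_p$ put
$$\alpha_s=\sum_{n\ge0}\omega^+_{s,n}(\Id),\qquad\beta_s=\sum_{n\ge0}\sigma^*\omega^-_{s,n}(W).$$
Lemmas \ref{bases} and \ref{est} give
\begin{align*}
\|\omega^+_{s,n}(\Id)\|_p&\le4C_0^2\,2^{-n(s-1/p)}+C_02^{-n},\\
\|\omega^-_{s,n}(W)\|_q&\le2C_0^2\,2^{-n(1/p+\varepsilon_p-s)}+C_02^{-n}.
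\end{align*}
Both series converge absolutely. By Lemma~\ref{closed}, $\alpha_s\in Z^3_p(X\times X)$ and $\beta_s\in Z^3_q(X\times X)$.

For $s,s'\in S_p$, we may thus compute $\int\alpha_s\wedge\beta_{s'}$ term by term. Put
$$J_{n,n'}=\int_{X\times X}\omega^+_{s,n}(\Id)\wedge\sigma^*\omega^-_{s',n'}(W).$$
If $n$ and $n'$ have different parities, the integrand has bidegree $(4,2)$ or $(2,4)$, so it is zero. If the parities agree but $s\ne s'$, then $J_{n,n'}=0$ by the sentence following \eqref{link}.

Suppose that $s=s'$ and that $n,n'$ are even. Then
$$\sigma^*\omega^-_{s,n'}(W)=\sum_{k,l\in I_{n'}}W_{kl}\;b^+(e_l^*)\boxtimes da^-(e_k),$$
and \eqref{link} gives
$$J_{n,n'}=-\sum_{i\in I_n}\sum_{k,l\in I_{n'}}W_{kl}\,e_l^*(e_i)\,e_i^*(e_k)=-\delta_{nn'}\tr W_n .$$
For odd $n,n'$, the same computation gives $J_{n,n'}=\delta_{nn'}\tr W_n$. By \eqref{trace}, we conclude that
\begin{equation}\label{final}
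\int_{X\times X}\alpha_s\wedge\beta_{s'}
=\delta_{ss'}\Big(\sum_{n\text{ odd}}\tr W_n-\sum_{n\text{ even}}\tr W_n\Big)=-\delta_{ss'} .
\end{equation}

In view of the pairing \eqref{pair}, the classes $[\alpha_s]$, $s\in S_p$, are linearly independent in $\bH^3_p(X\times X)$. Likewise the classes $[\beta_s]$ are linearly independent in $\bH^3_q(X\times X)$. As $p$ runs through $(1,2)$, the exponent $q$ runs through $(2,\infty)$. \qed

\subsection{Proof of Corollary \ref{cor}}
For $k=3$ take $Y=X$. For $k>3$, let $S$ be the round sphere of dimension $k-3$ and take $Y=X\times S$.

On $S$ we have $\Id=\Pi+dG+Gd$, where $\Pi$ is the projection onto harmonic forms and $G=d^*\Delta^{-1}$. Both operators are bounded on $L^p(S)$. By Fubini's theorem they act boundedly on $L^p$ forms on $Y$. With the usual sign on $G$, the homotopy formula holds on $Y$ for smooth compactly supported forms, and by density on the maximal domain of $d$.

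Every closed $L^p$ form on $Y$ is therefore cohomologous to a form $\alpha\boxtimes1+\alpha'\boxtimes\vol_S$, where $\alpha,\alpha'$ are closed $L^p$ forms on $X$. Such a form is a limit of elements of $dC_0^\infty$, because $\alpha$ and $\alpha'$ are. So the reduced $L^p$ cohomology of $Y$ is zero.

On $X\times Y$, pair $\alpha_s\boxtimes\vol_S$ with $\beta_{s'}\boxtimes1$, and $\beta_s\boxtimes\vol_S$ with $\alpha_{s'}\boxtimes1$. By \eqref{final}, the reduced cohomology in degree $k$ is infinite dimensional for every exponent other than $2$. \qed

\begin{rem}
The interval \eqref{window} becomes empty at $p=2$, in agreement with \cite{KS}. Our construction uses blocks of unbounded size and provides no cocompact group of isometries. It does not decide whether \eqref{K} has dense image when both factors are Galois coverings of closed manifolds.
\end{rem}

\end{document}
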